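\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem*{defnintro}{Definition}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Open Problem}

\newenvironment{enumerate-(a)}{\begin{enumerate}[label={\upshape (\alph*)}, leftmargin=2pc]}{\end{enumerate}}

\newcommand{\LO}{\mathsf{LO}}
\newcommand{\CO}{\mathsf{CO}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
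\newcommand{\cv}{\trianglelefteq}
\newcommand{\ini}{\trianglelefteq_{\mathrm{i}}}
\newcommand{\cvx}{\trianglelefteq_{\LO}}
\newcommand{\cvxeq}{\mathrel{\underline{\bowtie}_{\LO}}}
\newcommand{\iso}{\cong_{\LO}}
\newcommand{\fcvx}{\trianglelefteq^{\Fin}_{\LO}}
\newcommand{\fcvxeq}{\mathrel{\underline{\bowtie}^{\Fin}_{\LO}}}
\newcommand{\pccvx}{\trianglelefteq^{<\omega}_{\CO}}
\newcommand{\pccvxeq}{\mathrel{\underline{\bowtie}^{<\omega}_{\CO}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{Convex Biembeddability and Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E15, 06A05}

\begin{abstract}
We prove that convex biembeddability of countable linear orders is Borel bireducible with isomorphism. This solves a problem of Iannella, Marcone, Motto Ros and Weinstein, who had obtained a Baire measurable reduction. We also show that convex biembeddability is not itself an orbit equivalence relation. The reduction rests on a description of convex embeddability in terms of closed intervals. The same description implies that piecewise convex biembeddability of countable linear or circular orders is not complete for analytic equivalence relations.
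\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Linear orders are among the simplest mathematical structures, yet classifying the countable ones up to isomorphism is as hard as classifying countable structures of any other kind. This was proved by Friedman and Stanley \cite{FS89}, who introduced Borel reducibility $\leq_B$ to make such comparisons precise. Here we study what happens when isomorphism is relaxed by means of the following notion, which goes back to \cite{BCP73}.

\begin{defnintro}
A \textbf{convex embedding} between linear orders is an embedding with convex range. We write $L\cv M$ if there is a convex embedding of $L$ into $M$.
\end{defnintro}

Let $\LO$ be the Polish space of linear orders on $\N$. Let $\iso$ be isomorphism on $\LO$, let $\cvx$ be the restriction of $\cv$ to $\LO$, and let $\cvxeq$ be the associated equivalence relation, called convex biembeddability. Motivated by wild knots, Iannella, Marcone, Motto Ros and Weinstein \cite{IMMW23a} proved that ${\iso}\leq_B{\cvxeq}$, and that there is a Baire measurable reduction in the opposite direction. To our knowledge this is the best upper bound in the literature. Their reduction is defined by four cases, according to whether an order can be compressed from the left and from the right, and they show that none of the cases is Borel. Their main open problem \cite[Open Problem~1]{IMMW23a} asks whether $\cvxeq$ is Borel reducible to $\iso$, or at least to the orbit equivalence relation of a Polish group action. They also leave open whether $\cvxeq$ is itself induced by a Borel action of $S_\infty$.

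We answer both questions (Theorems~\ref{thm:main} and~\ref{thm:notorbit}).

\begin{thmintro}
\begin{enumerate-(a)}
\item $\cvxeq$ is Borel reducible to $\iso$, and hence ${\cvxeq}\sim_B{\iso}$.
\item $\cvxeq$ is not induced by a Borel action of any Polish group. Indeed, it is not idealistic, and it is not classwise Borel isomorphic to an orbit equivalence relation.
\end{enumerate-(a)}
\end{thmintro}

The combinatorial core of (a) is that convex embeddability is decided by a game with two rounds, followed by an isomorphism test on closed intervals (Theorem~\ref{thm:local}).

\begin{thmintro}
For countable linear orders $L$ and $M$, we have $L\cv M$ if and only if for all $a\leq a'$ in $L$ there is a map $p\colon\{a,a'\}\to M$ which, for each closed interval $I\supseteq[a,a']$ of $L$, extends to a convex embedding of $I$ into $M$.
\end{thmintro}

We keep the four cases of \cite{IMMW23a} and their invariants, but our reduction never decides which case holds. It codes all four invariants at once, using pairs of trees that become isomorphic, and so erase the coded information, whenever that information is not preserved by $\cvxeq$. The difficulty is that an ill-founded tree still remembers the ranks of its well-founded subtrees, so these ranks must be preserved by $\cvxeq$ as well. Having only two rounds is what guarantees this.

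The tools on trees are known. Rank-homogeneous and rank-saturated trees come from computable structure theory \cite{CKM06,FFH12}. Pairs of such trees which collapse in the ill-founded case are used for instance in \cite{CFT25}, and replacing the edges of a graph with copies of two structures is a device in the style of \cite{Mar89}. The sums and products of Section~\ref{sec:trees}, with similar estimates on well-founded parts, also appear in \cite{KLS26}.

Finally, we consider piecewise convex biembeddability, both for circular orders ($\pccvxeq$, from \cite{IMMW23a}) and for linear orders ($\fcvxeq$, from \cite{IMMW23b}). We obtain the following (Corollaries~\ref{cor:strict} and~\ref{cor:notcomplete}).

\begin{thmintro}
\begin{enumerate-(a)}
\item ${\cvxeq}<_B{\pccvxeq}$.
\item All classes of $\pccvxeq$ and of $\fcvxeq$ are Borel. Hence neither relation is complete for analytic equivalence relations.
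\end{enumerate-(a)}
\end{thmintro}

Part (a) answers the second half of \cite[Open Problem~2]{IMMW23a}; we do not settle the first half, which concerns the quasi-orders. Part (b) settles the case of finitely many pieces in the completeness question raised in \cite{IMMW23b}.

Section~2 fixes the notation and shows how to turn games into trees. Section~3 contains the proofs of the three theorems above, and Section~4 lists what remains open.

\section{Preliminaries}

\subsection{Borel reducibility}

We follow \cite{Kec95,Gao09}. We use two classical results. Isomorphism of structures with domain $\N$, in any countable language, is Borel reducible both to isomorphism of graphs on $\N$ and to $\iso$ \cite{FS89}. The isomorphism class of a countable structure is Borel (Scott, see \cite[Theorem~16.6]{Kec95}). An infinite structure whose domain is a subset of a fixed countable set is tacitly copied onto $\N$.

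\begin{defn}
A function $\iota$ on $\LO$, with arbitrary values, is \textbf{classifiable} if there is a Borel map $L\mapsto A(L)$ into the structures on $\N$ of some countable language such that $\iota(L)=\iota(L')\iff A(L)\cong A(L')$.
\end{defn}

One can always take $A(L)$ to be a graph. If $\iota_0$ and $\iota_1$ are classifiable then so is the pair $(\iota_0,\iota_1)$: take the disjoint union of the two structures and name one part by a predicate. The function $\ot$ sending $L$ to its order type is clearly classifiable.

\subsection{Countable linear orders}

Linear orders are nonempty unless stated otherwise. We write $L\ini M$ if $L$ is isomorphic to an initial segment of $M$, and call such an isomorphism an \textbf{initial embedding}. The product $LK$ is the sum of $K$-many copies of $L$, and $\omega$, $\zeta$, $\eta$ are the order types of the naturals, the integers and the rationals. We attach to $L\in\LO$ three countable families of convex sets:
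\begin{gather*}
\I(L)=\{[a,b]_L\mid a\leq_L b\},\\
\D(L)=\{(-\infty,b]_L\mid b\in L\},\qquad
\U(L)=\{[a,+\infty)_L\mid a\in L\}.
\end{gather*}
The members of $\I(L)$ are the \textbf{closed intervals} of $L$. Throughout the paper $\F$ stands for one of $\I,\D,\U$, and $\tau_\F(L)$ is the set of order types of the members of $\F(L)$. Each $\tau_\F$ is classifiable: take the disjoint union of infinitely many copies of each member of $\F(L)$, with the equivalence relation whose classes are these copies.

\subsection{Trees and games}\label{sec:trees}

Ranks take values in $\omega_1\cup\{\infty\}$, where $\infty$ exceeds every ordinal and $\infty+\alpha=\infty$. The supremum of countably many ranks equals $\infty$ only if one of them does.

A \textbf{tree} is a nonempty subset of $\N^{<\N}$ closed under initial segments. The rank $\rk(t)$ of a node is $\infty$ if $t$ lies on an infinite branch. Otherwise it is the supremum of $\rk(s)+1$ over the immediate successors $s$ of $t$. The rank of a tree is the rank of its root. In a tree of rank $\alpha<\infty$, the ranks of the nodes are exactly the ordinals $\leq\alpha$. We need three operations.
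\begin{itemize}[leftmargin=2pc]
\item For $F\subseteq\N$, the sum $\bigoplus_{n\in F}T_n$ consists of a root and the sequences $n^\frown t$ with $n\in F$ and $t\in T_n$. Its rank is $\sup_{n\in F}(\rk(T_n)+1)$.
\item The tree $T^{(k)}$ consists of the sequences $0^k{}^\frown t$ with $t\in T$, and their initial segments. Its rank is $\rk(T)+k$.
\item The nodes of length $m$ of the product $\bigotimes_{n\in\N}T_n$ are the sequences $(t_n)_{n\in\N}$ such that each $t_n$ is a node of $T_n^{(n)}$ of length $m$. They are ordered coordinatewise. Since $t_n=0^m$ for $n\geq m$, a fixed enumeration of the eventually null sequences identifies the product with a tree on $\N$.
\end{itemize}
In the product we have
\begin{equation}\label{eq:min}
\rk((t_n)_{n\in\N})=\min_n\rk(t_n).
\end{equation}
Indeed, if the minimum is an ordinal then it drops when we pass to an immediate successor. If it exceeds $\beta$, then each $t_n$ has an immediate successor of rank at least $\beta$. If it is $\infty$, then each $t_n$ has an immediate successor of rank $\infty$. In particular, the product has rank $\min_n(\rk(T_n)+n)$.

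\begin{defn}
A \textbf{game} $\G$ consists of a countable set $P$ of \textbf{positions} and, for each $p\in P$, a nonempty countable family of subsets of $P$, called the \textbf{moves} at $p$. The elements of a move are the \textbf{replies} to it.
\end{defn}

We code a game by taking $P\subseteq\N$ and listing the moves at $p$ as $(F_n(p))_{n\in\N}$, possibly with repetitions. The codes form a standard Borel space.

\begin{lem}\label{lem:rank}
For every game $\G$ there is a unique $\rho\colon P\to\omega_1\cup\{\infty\}$ such that
\begin{equation}\label{eq:rho}
\rho(p)=\Big(\min_n\sup_{q\in F_n(p)}(\rho(q)+1)\Big)+\omega\qquad\text{for all }p\in P.
\end{equation}
Put $\hgt(\G)=\sup\{\rho(p)+1\mid\rho(p)<\infty\}$. There are trees $(T_p)_{p\in P}$, depending in a Borel way on $\G$, such that $\rk(T_p)=\rho(p)$ and the ordinals occurring as ranks of nodes of these trees are exactly those below $\hgt(\G)$.
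\end{lem}

\begin{proof}
Let $\rho$ and $\rho'$ satisfy \eqref{eq:rho}. We show that $\rho'(p)\leq\rho(p)$ by induction on $\rho(p)<\infty$. Let $F$ be a move at $p$ attaining the minimum for $\rho$. All $q\in F$ have $\rho(q)<\rho(p)$, so
\[
\rho'(p)\leq\sup_{q\in F}(\rho'(q)+1)+\omega\leq\sup_{q\in F}(\rho(q)+1)+\omega=\rho(p).
\]
By symmetry, $\rho=\rho'$.

For existence, consider the equations
\[
U_{p,n}=\bigoplus_{q\in F_n(p)}T_q,\qquad
T_p=\bigoplus_{k\in\N}\Big(\bigotimes_{n\in\N}U_{p,n}\Big)^{(k)}.
\]
They determine the nodes of $T_p$ of length $m>0$ from the nodes of length less than $m$ of the trees $T_q$. Hence they define all the trees simultaneously by recursion on length, and the result is Borel in $\G$. We have
\[
\rk(T_p)=\min_n(\rk(U_{p,n})+n)+\omega=\min_n\rk(U_{p,n})+\omega,
\]
so $\rho(p)=\rk(T_p)$ satisfies \eqref{eq:rho}.

An ordinal below $\hgt(\G)$ is at most some $\rho(p)<\infty$, so it is the rank of a node of $T_p$. Conversely, we show by induction on length, for all $p$ at once, that every node $t$ of $T_p$ has rank $\infty$ or less than $\hgt(\G)$. If $\rho(p)<\infty$, then $\rk(t)\leq\rho(p)<\hgt(\G)$. If $\rho(p)=\infty$, then all the $U_{p,n}$ have rank $\infty$, and so does their product. Thus either $\rk(t)=\infty$, or $t$ is a copy of a node of the product. In the latter case, by \eqref{eq:min}, $t$ has the same rank as some node of some $U_{p,n}^{(n)}$. That node either has rank $\infty$ or is a copy of a node of some $T_q$ shorter than $t$, and the induction hypothesis applies.
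\end{proof}

We call $\rho(p)$ the \textbf{rank} of $p$ and $\hgt(\G)$ the \textbf{height} of $\G$. By uniqueness, $\rho(p)$ depends only on the isomorphism type of the part of the game reachable from $p$, and not on how the moves are listed. Moreover, the positions of rank $\infty$ form the largest set $Q$ such that every move at a position in $Q$ has a reply in $Q$. Indeed, they form such a set by \eqref{eq:rho}. If such a set had an element of ordinal rank, \eqref{eq:rho} would produce one of smaller rank.

We now remove from $T_p$ all information other than rank and height.

\begin{prop}\label{prop:saturate}
There is a Borel map assigning to each game $\G$ and position $p$ a tree $S(\G,p)$ of rank $\rho(p)$, in such a way that $S(\G,p)\cong S(\G',p')$ if and only if
\begin{enumerate-(a)}
\item $\rho(p)=\rho(p')<\infty$, or
\item $\rho(p)=\rho(p')=\infty$ and $\hgt(\G)=\hgt(\G')$.
\end{enumerate-(a)}
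\end{prop}

\begin{proof}
Let $N$ be the disjoint union of the trees $T_q$ from Lemma~\ref{lem:rank}. For a nonempty finite $X\subseteq N$, put $\lambda(X)=\min_{t\in X}\rk(t)$. For two such sets, write $X\to Y$ if every element of $X$ has an immediate successor in $Y$. We claim that
\begin{equation}\label{eq:labels}
\{\lambda(Y)\mid X\to Y\}=
\begin{cases}
\{\beta\mid\beta<\lambda(X)\}&\text{if }\lambda(X)<\infty,\\
\{\beta\mid\beta<\hgt(\G)\}\cup\{\infty\}&\text{if }\lambda(X)=\infty.
\end{cases}
\end{equation}
The inclusion from left to right follows from Lemma~\ref{lem:rank} and the definition of rank. Let $\beta$ belong to the right-hand side. Choose for each $t\in X$ an immediate successor of rank at least $\beta$, and add to these a node of $N$ of rank exactly $\beta$, which exists by Lemma~\ref{lem:rank}. The resulting set $Y$ satisfies $X\to Y$ and $\lambda(Y)=\beta$.

Let $X_0$ be the singleton of the root of $T_p$. Let $S(\G,p)$ consist of the sequences $((X_1,k_1),\dots,(X_m,k_m))$, with $m\geq0$, such that $X_0\to X_1\to\dots\to X_m$ and $k_1,\dots,k_m\in\N$. This is Borel in $(\G,p)$. Label such a sequence by $\lambda(X_m)$. The labels of its immediate successors are given by \eqref{eq:labels}, and each of them occurs infinitely often. It follows by induction that the label of a node is its rank. If (a) or (b) holds, we can therefore build a label-preserving isomorphism level by level. Conversely, the tree determines its rank $\rho(p)$. When this is $\infty$, the tree also determines $\hgt(\G)$, which is the set of ordinal ranks of immediate successors of the root.
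\end{proof}

\section{Convex embeddability}

\subsection{A local criterion}

It is not true that $L\cv M$ whenever all closed intervals of $L$ convexly embed into $M$: take $L=\zeta+\zeta$ and $M=\omega+\omega^*$. The next lemma says that the one-sided version of this principle does hold if we start far enough to the right. The first case of its proof is the classical argument behind the remainder postulate of Tarski's ordinal algebras \cite{Tar56}.

\begin{lem}\label{lem:tail}
Let $L$ be a countable linear order and $c\in L$. There is $a\geq c$ such that, for every linear order $Y$, if $[a,x]\ini Y$ for all $x\geq a$ then $[a,+\infty)\ini Y$.
\end{lem}

\begin{proof}
If $L$ has a maximum, let $a$ be that maximum. Assume from now on that it has none.

\emph{Case 1: for every $a\geq c$ there is $b>a$ such that $[a,x]\ini[a,b]$ for all $x\geq a$.} Any larger $b$ works as well. So there is a cofinal sequence $c=a_0<a_1<\dotsb$ with $[a_n,a_{n+2}]\ini[a_n,a_{n+1}]$ for all $n$. Extending a witness by the identity, we get an initial embedding
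\[
h_n\colon[a_0,a_{n+2}]\to[a_0,a_{n+1}]
\]
which fixes $[a_0,a_n]$ pointwise. Then $g_n=h_0\circ\dots\circ h_n$ is an initial embedding of $[a_0,a_{n+2}]$ into $[a_0,a_1]$, and $g_{n+1}$ agrees with $g_n$ on $[a_0,a_{n+1}]$. The union of the maps $g_n\restriction[a_0,a_{n+1}]$ witnesses $[a_0,+\infty)\ini[a_0,a_1]$. Hence $a=a_0$ is as required.

\emph{Case 2: otherwise.} Fix $a\geq c$ for which no such $b$ exists, a cofinal sequence $a<b_0<b_1<\dotsb$, and $Y$ such that $[a,x]\ini Y$ for all $x\geq a$. Put
\[
C_n=\{x\geq a\mid[a,x]\ini[a,b_n]\},\qquad
D_n=\{y\in Y\mid(-\infty,y]_Y\ini[a,b_n]\}.
\]
The $C_n$ form an increasing sequence of initial segments of $[a,+\infty)$. Their union is $[a,+\infty)$ because $b_n\in C_n$, and each of them is proper by the choice of $a$. The $D_n$ form an increasing sequence of initial segments of $Y$.

Given $n$, choose $x>C_n$ and an initial embedding $f\colon[a,x]\to Y$. Let $m\leq n$. For $z\in[a,x]$ we have $[a,z]\cong(-\infty,f(z)]_Y$, so $z\in C_m\iff f(z)\in D_m$. In particular $f(x)\notin D_m$, so $D_m$ is contained in the range of $f$. Thus $f(C_m)=D_m$ for all $m\leq n$.

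It follows that $C_0\cong D_0$ and that $C_{n+1}\setminus C_n\cong D_{n+1}\setminus D_n$ for all $n$ (these differences may be empty). Gluing these isomorphisms, we get $[a,+\infty)\cong\bigcup_nD_n$, which is an initial segment of $Y$.
\end{proof}

\begin{thm}\label{thm:local}
For countable linear orders $L$ and $M$ the following are equivalent:
\begin{enumerate-(a)}
\item $L\cv M$;
\item for all $a\leq a'$ in $L$ there is $p\colon\{a,a'\}\to M$ which, for each closed interval $I\supseteq[a,a']$ of $L$, extends to a convex embedding of $I$ into $M$.
\end{enumerate-(a)}
\end{thm}

\begin{proof}
Only (b)$\Rightarrow$(a) needs a proof. Fix $c\in L$. Let $a'\geq c$ be given by Lemma~\ref{lem:tail}, and let $a\leq c$ be given by its mirror image. Take $p$ as in (b), and put $b=p(a)$ and $b'=p(a')$. Then $[a,a']_L\cong[b,b']_M$, and $[a',x]_L\ini[b',+\infty)_M$ for all $x\geq a'$. By the choice of $a'$ there is an initial embedding of $[a',+\infty)_L$ into $[b',+\infty)_M$, which must send $a'$ to $b'$. Symmetrically, $(-\infty,a]_L$ is isomorphic to a final segment of $(-\infty,b]_M$, by a map sending $a$ to $b$. The union of the three maps is a convex embedding of $L$ into $M$.
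\end{proof}

We now express condition (b) as a game.

\begin{defn}
Let $L,M$ be countable linear orders. The positions of $\G(L,M)$ are the \textbf{initial position} $(\emptyset,2)$ and the pairs $(p,1)$ and $(p,0)$, where $p$ is a nonempty finite strictly increasing partial map from $L$ to $M$. Let $I_p$ and $J_p$ be the convex hulls of $\dom p$ in $L$ and of $\ran p$ in $M$. The moves are as follows.
\begin{itemize}[leftmargin=2pc]
\item At $(p,j)$ with $j>0$ there is a move for each pair $x\leq x'$ in $L$. Its replies are the positions $(q,j-1)$ with $q\supseteq p$ and $\dom q=\dom p\cup\{x,x'\}$.
\item At $(p,0)$ there is a move for each $x\in I_p$, whose replies are the positions $(q,0)$ with $q\supseteq p$ and $\dom q=\dom p\cup\{x\}$. There is also a move for each $y\in J_p$, whose replies are the positions $(q,0)$ with $q\supseteq p$ and $\ran q=\ran p\cup\{y\}$.
\end{itemize}
We denote by $\rho(L,M)$ the rank of the initial position.
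\end{defn}

\begin{lem}\label{lem:game}
\begin{enumerate-(a)}
\item $\rho(L,M)=\infty$ if and only if $L\cv M$.
\item If $L'\cv L$ and $M\cv M'$, then $\rho(L,M)\leq\rho(L',M')$.
\item Every position of $\G(L,M)$ other than the initial one is also a position of $\G(I,M)$, with the same rank, for some closed interval $I$ of $L$.
\end{enumerate-(a)}
\end{lem}

\begin{proof}
Replies at $(p,0)$ do not change $I_p$ and $J_p$. Hence the rank of $(p,0)$ depends only on $I_p$, $J_p$ and $p$. By the usual back-and-forth argument, it is $\infty$ if and only if $p$ extends to an isomorphism $I_p\to J_p$.

(a) By \eqref{eq:rho}, the position $(p,1)$ has rank $\infty$ if and only if $p$ extends to a convex embedding of $I$ into $M$ for each closed interval $I\supseteq\dom p$. Using \eqref{eq:rho} again, $\rho(L,M)=\infty$ is condition (b) of Theorem~\ref{thm:local}.

(b) We may assume that $L'$ is a convex subset of $L$ and $M$ is a convex subset of $M'$. We show, for $j=0,1,2$ in turn, that the rank of a common position $(p,j)$ in $\G(L,M)$ is at most its rank in $\G(L',M')$. For $j=0$ the ranks are equal. For $j>0$, each pair $x\leq x'$ in $L'$ gives a move in both games, and every reply to it in $\G(L,M)$ is also a reply to it in $\G(L',M')$. The inequality now follows from \eqref{eq:rho}.

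(c) For $(p,0)$ take $I=I_p$. For $(p,1)$, let $x\leq x'$ give a move attaining the minimum in \eqref{eq:rho}, and let $I$ be the convex hull of $\dom p\cup\{x,x'\}$. Each move at $(p,1)$ in $\G(I,M)$ is a move in $\G(L,M)$, with the same replies, and these have the same ranks in the two games. As the minimizing move is among them, $(p,1)$ has the same rank in the two games.
\end{proof}

\subsection{Complexity with respect to Borel reducibility}

\begin{defn}
An order $L\in\LO$ is \textbf{$\F$-bounded} if $L\cv M$ for some $M\in\F(L)$.
\end{defn}

For orders without endpoints, being $\D$-bounded, $\U$-bounded or $\I$-bounded amounts to being right compressible, left compressible or bicompressible in the sense of \cite{IMMW23a}. The next lemma is essentially contained in the proof of \cite[Theorem~3.19]{IMMW23a}.

\begin{lem}\label{lem:cases}
Let $L,L'\in\LO$.
\begin{enumerate-(a)}
\item $L$ is $\I$-bounded if and only if it is both $\D$-bounded and $\U$-bounded.
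\item If $L$ and $L'$ are $\F$-bounded and $\tau_\F(L)=\tau_\F(L')$, then $L\cvxeq L'$.
\item Let $L\cvxeq L'$. Then $\tau_\I(L)=\tau_\I(L')$. If $L$ is not $\D$-bounded, then $\tau_\U(L)=\tau_\U(L')$. If $L$ is not $\U$-bounded, then $\tau_\D(L)=\tau_\D(L')$. If $L$ is neither $\D$-bounded nor $\U$-bounded, then $L\iso L'$.
\end{enumerate-(a)}
\end{lem}

\begin{proof}
(a) If $f\colon L\to(-\infty,b]$ and $g\colon L\to[a,+\infty)$ are convex embeddings, then $g\circ f$ convexly embeds $L$ into $[a,g(b)]$. The converse is clear.

(b) The order $L$ convexly embeds into a member of $\F(L)$, which is isomorphic to a convex subset of $L'$. The other direction is symmetric.

(c) Let $f\colon L\to L'$ and $g\colon L'\to L$ be convex embeddings. They map closed intervals onto closed intervals, so $\tau_\I(L)=\tau_\I(L')$. If the range of $f$ or of $g$ is not a final segment, then the range of $g\circ f$ has an upper bound in $L$, so $L$ is $\D$-bounded. Thus if $L$ is not $\D$-bounded, both ranges are final segments and $\tau_\U(L)=\tau_\U(L')$. Symmetrically, if $L$ is not $\U$-bounded, both ranges are initial segments and $\tau_\D(L)=\tau_\D(L')$. If $L$ is neither, then $f$ is onto.
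\end{proof}

For $L\in\LO$, let $\G_\F(L)$ be the disjoint union of the games
\[
\G(L,M)\quad\text{and}\quad\G(I,M),\qquad\text{for }M\in\F(L)\text{ and }I\in\I(L),
\]
together with two new positions $s_0$ and $s_1$. The only move at $s_0$ is the set of initial positions of the games $\G(L,M)$ with $M\in\F(L)$. The only move at $s_1$ is $\{s_0\}$. Indexing intervals by their endpoints, we obtain a code for $\G_\F(L)$ as a Borel function of $L$. Put
\[
r_\F(L)=\rho(s_0)=\sup_{M\in\F(L)}(\rho(L,M)+1)+\omega,\qquad h_\F(L)=\hgt(\G_\F(L)),
\]
and notice that $\rho(s_1)=r_\F(L)+\omega$.

\begin{lem}\label{lem:invariance}
Let $L,L'\in\LO$.
\begin{enumerate-(a)}
\item $r_\F(L)=\infty$ if and only if $L$ is $\F$-bounded.
\item If $L\cvxeq L'$, then $r_\F(L)=r_\F(L')$.
\item If $L\cvxeq L'$, $L$ is $\F$-bounded and $\tau_\F(L)=\tau_\F(L')$, then $h_\F(L)=h_\F(L')$.
\end{enumerate-(a)}
\end{lem}

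\begin{proof}
(a) This follows from Lemma~\ref{lem:game}(a).

(b) A convex embedding of $L$ into $L'$ maps each $M\in\F(L)$ into some $M'\in\F(L')$. Since $L'\cv L$, Lemma~\ref{lem:game}(b) gives $\rho(L,M)\leq\rho(L',M')$. Hence $r_\F(L)\leq r_\F(L')$, and equality follows by symmetry.

(c) By (a) and (b), the positions $s_0$ and $s_1$ have rank $\infty$ in both games. By Lemma~\ref{lem:game}(c), the ranks of the other positions of $\G_\F(L)$ are exactly
\begin{itemize}[leftmargin=2pc]
\item the values $\rho(L,M)$ for $M\in\F(L)$, and
\item the ranks of the positions of $\G(I,M)$ for $I\in\I(L)$ and $M\in\F(L)$.
\end{itemize}
The second set depends only on $\tau_\I(L)$ and $\tau_\F(L)$, and these agree for $L$ and $L'$ by Lemma~\ref{lem:cases}(c) and the hypothesis. The first set is also the same for $L$ and $L'$, because $\tau_\F(L)=\tau_\F(L')$ and $\rho(L,M)=\rho(L',M)$ for every $M$ by Lemma~\ref{lem:game}(b).
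\end{proof}

The next proposition lets us erase an invariant on the set of $\F$-bounded orders without deciding membership in that set.

\begin{prop}\label{prop:mask}
If $\iota$ is classifiable, then so is the function $\mu_\F\iota$ defined by
\[
(\mu_\F\iota)(L)=
\begin{cases}
(\infty,h_\F(L))&\text{if $L$ is $\F$-bounded,}\\
(r_\F(L),\iota(L))&\text{otherwise.}
\end{cases}
\]
\end{prop}

\begin{proof}
Let $L\mapsto\Gamma(L)$ be a Borel map into graphs on $\N$ witnessing that $\iota$ is classifiable. For $i=0,1$ put $S_i(L)=S(\G_\F(L),s_i)$, as in Proposition~\ref{prop:saturate}. The domain of the structure $A(L)$ is the disjoint union of
\begin{itemize}[leftmargin=2pc]
\item a set $V=\N$;
\item a copy $S_*$ of $S_0(L)$;
\item for each $(u,v)\in V^2$, a tree $S_{u,v}$ which is a copy of $S_1(L)$ if $u$ and $v$ are adjacent in $\Gamma(L)$, and a copy of $S_0(L)$ otherwise.
\end{itemize}
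The structure has unary predicates for $V$ and for the root of $S_*$, the immediate successor relation of all the trees, and a ternary relation linking each pair $(u,v)$ to the root of $S_{u,v}$. The map $L\mapsto A(L)$ is Borel.

The rank of $S_*$ is $r_\F(L)$. So the isomorphism type of $A(L)$ determines $r_\F(L)$, and in particular whether $L$ is $\F$-bounded.

Suppose that $L$ is $\F$-bounded. Then $\rho(s_0)=\rho(s_1)=\infty$. By Proposition~\ref{prop:saturate}, all the trees in $A(L)$ are isomorphic, and their isomorphism type determines and is determined by $h_\F(L)$. The same is therefore true of the isomorphism type of $A(L)$.

Suppose that $L$ is not $\F$-bounded. Then $S_0(L)$ and $S_1(L)$ have the distinct ordinal ranks $r_\F(L)$ and $r_\F(L)+\omega$, and these determine their isomorphism types. So the isomorphism type of $A(L)$ is determined by $r_\F(L)$ and the isomorphism type of $\Gamma(L)$. Conversely, $A(L)$ determines $\Gamma(L)$, since $u$ and $v$ are adjacent exactly when $S_{u,v}\not\cong S_*$.
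\end{proof}

\begin{thm}\label{thm:main}
${\cvxeq}\leq_B{\iso}$. Hence ${\cvxeq}\sim_B{\iso}$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:mask} and closure under pairs, the functions
\[
\iota_1=(\tau_\U,\ \mu_\U\ot),\qquad
\iota_2=(\mu_\D\iota_1,\ \mu_\U\tau_\D),\qquad
\iota=(\tau_\I,\ \mu_\I\iota_2)
\]
are classifiable. It thus suffices to prove that $L\cvxeq L'\iff\iota(L)=\iota(L')$.

We unravel the definitions, omitting the argument $L$ and using Lemma~\ref{lem:cases}(a).
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item If $L$ is $\D$-bounded and $\U$-bounded, then $\iota=(\tau_\I,(\infty,h_\I))$.
\end{enumerate}
In the remaining cases $\iota=(\tau_\I,(r_\I,\iota_2))$ with $r_\I<\infty$, and $\iota_2$ is as follows.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc,start=2]
\item If $L$ is $\D$-bounded but not $\U$-bounded, then
\[
\iota_2=\big((\infty,h_\D),\ (r_\U,\tau_\D)\big).
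\]
\item If $L$ is $\U$-bounded but not $\D$-bounded, then
\[
\iota_2=\big((r_\D,(\tau_\U,(\infty,h_\U))),\ (\infty,h_\U)\big).
\]
\item If $L$ is neither, then
\[
\iota_2=\big((r_\D,(\tau_\U,(r_\U,\ot))),\ (r_\U,\tau_\D)\big).
\]
\end{enumerate}
All the values $r_\F$ displayed here are ordinals.

Assume that $\iota(L)=\iota(L')$. The occurrences of $\infty$ show that $L$ and $L'$ fall under the same case. In cases (1), (2) and (3) they have the same $\tau_\I$, $\tau_\D$ and $\tau_\U$, respectively, so $L\cvxeq L'$ by Lemma~\ref{lem:cases}(b). In case (4) they are isomorphic.

Assume now that $L\cvxeq L'$. By Lemma~\ref{lem:invariance}(a) and (b), the two orders have the same $r_\I$, $r_\D$ and $r_\U$, and they fall under the same case. They also have the same $\tau_\I$. We apply Lemma~\ref{lem:cases}(c) and Lemma~\ref{lem:invariance}(c). In case (1) the two orders have the same $h_\I$. In case (2) they have the same $\tau_\D$, and hence the same $h_\D$. In case (3) they have the same $\tau_\U$, and hence the same $h_\U$. In case (4) they are isomorphic, so they also agree on $\tau_\U$, $\tau_\D$ and $\ot$. In every case $\iota(L)=\iota(L')$.

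The reverse reduction is \cite[Corollary~3.13]{IMMW23a}, witnessed by $L\mapsto\mathbf1+\zeta L+\mathbf1$.
\end{proof}

\subsection{Group actions and normal forms}

An equivalence relation $E$ on a standard Borel space $X$ is \textbf{idealistic} \cite{Kec92} if one can assign to each class $C$ a $\sigma$-ideal $\mathcal J_C$ on $C$, with $C\notin\mathcal J_C$, so that for every Borel $A\subseteq X^2$ the set
\[
\big\{x\in X\mid\{y\in[x]_E\mid(x,y)\in A\}\in\mathcal J_{[x]_E}\big\}
\]
is Borel. Two equivalence relations are \textbf{classwise Borel isomorphic} if there are Borel reductions in both directions that induce mutually inverse maps between the quotients. See \cite{CM25,KLS26} for recent work on these notions.

\begin{lem}\label{lem:nosep}
No $\cvxeq$-invariant Borel set $B\subseteq\LO$ contains every well-order of successor type and no well-order of limit type.
\end{lem}

\begin{proof}
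For a countable linear order $W$, let $\omega^W$ be the set of finitely supported functions $W\to\N$, where two functions are compared at the largest point at which they differ. The map $W\mapsto\omega^W$ is Borel from $\LO$ to $\LO$. If $W\in\LO$ is a well-order, then $\omega^W$ is a well-order of limit type.

Otherwise, write $W=W_0+W_1$, where $W_0$ is well-ordered (possibly empty) and $W_1$ is nonempty with no minimum. The order $\omega^{W_1}$ has a minimum and no maximum. It is also dense: if $f<g$, then adding $1$ to $f$ at a point below both supports gives a function strictly between them. Thus $\omega^W\cong\omega^{W_0}(\mathbf1+\eta)$, and so $\omega^W+\omega^W\cong\omega^W$. Since $\omega^W$ has a minimum, we get $\omega^W+\mathbf1\cvxeq\omega^W$.

If $B$ were as in the statement, then $W$ would be a well-order if and only if $\omega^W+\mathbf1\in B$ and $\omega^W\notin B$. This is impossible, because the set $\WO$ of well-orders is not Borel.
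\end{proof}

\begin{thm}\label{thm:notorbit}
\begin{enumerate-(a)}
\item $\cvxeq$ is not idealistic.
\item $\cvxeq$ is not classwise Borel isomorphic to the orbit equivalence relation of a Borel action of a Polish group. In particular, it is not induced by such an action.
\item There is no Borel $\nu\colon\LO\to\LO$ such that $\nu(L)\cvxeq L$ for all $L$, and $\nu(L)\iso\nu(L')$ whenever $L\cvxeq L'$.
\end{enumerate-(a)}
\end{thm}

\begin{proof}
Let $H\subseteq\LO$ be the Borel set of orders with a maximum. The $\cvxeq$-class of a well-order is its isomorphism class, so it is contained in $H$ in the successor case and disjoint from $H$ in the limit case. Assuming that one of the statements fails, we define an invariant Borel set $B$ which agrees with $H$ on well-orders. This contradicts Lemma~\ref{lem:nosep}.

For (a), let $B$ consist of the orders whose class $C$ satisfies $H\cap C\notin\mathcal J_C$.

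For (b), let the Polish group $G$ act on $Y$, and let $\varphi\colon\LO\to Y$ and $\psi\colon Y\to\LO$ witness a classwise Borel isomorphism. Put
\[
B=\big\{L\mid\{g\in G\mid\psi(g\cdot\varphi(L))\in H\}\text{ is nonmeager}\big\}.
\]
This set is Borel by \cite[Theorem~16.1]{Kec95}, and it is invariant because right translations preserve category. It agrees with $H$ on well-orders because $\psi(g\cdot\varphi(L))\cvxeq L$ for all $g$.

For (c), take $B=\nu^{-1}(H)$.
\end{proof}

\subsection{Piecewise convex embeddability}

For $L,M\in\LO$, write $L\fcvx M$ if there are an embedding $f\colon L\to M$ and a partition of $L$ into finitely many convex sets whose images under $f$ are convex. The same definition, applied to the Polish space $\CO$ of circular orders on $\N$, gives the relation $\pccvx$. Both are analytic quasi-orders \cite{IMMW23a,IMMW23b}, and $\fcvxeq$ and $\pccvxeq$ are the associated equivalence relations.

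By \cite[Corollary~3.46]{IMMW23a} we have ${\iso}<_B{\pccvxeq}$. Theorem~\ref{thm:main} therefore yields:

\begin{cor}\label{cor:strict}
${\cvxeq}<_B{\pccvxeq}$.
\end{cor}

Call a subset of a product of two standard Borel spaces \textbf{separately Borel} if all its horizontal and vertical sections are Borel. Such sets form a $\sigma$-algebra containing the Borel sets.

\begin{thm}\label{thm:sections}
The relations $\cvx$, $\fcvx$ and $\pccvx$ are separately Borel.
\end{thm}

\begin{proof}
In this proof convex sets may be empty. For fixed $x,x',y,y'\in\N$, the condition $[x,x']_L\cong[y,y']_M$ on $(L,M)$ is separately Borel by Scott's theorem.

Let $A$ and $Y$ be convex subsets of $L$ and $M$, respectively, which depend on $(L,M)$ in such a way that the conditions $n\in A$ and $n\in Y$ are separately Borel. By Theorem~\ref{thm:local}, $A\cv Y$ holds if and only if for all $a\leq a'$ in $A$ there are $b\leq b'$ in $Y$ such that, for all $x\leq a$ and $x'\geq a'$ in $A$, there are $y\leq b$ and $y'\geq b'$ in $Y$ with
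\[
[x,a]_L\cong[y,b]_M,\qquad[a,a']_L\cong[b,b']_M,\qquad[a',x']_L\cong[b',y']_M.
\]
All quantifiers range over $\N$, so $A\cv Y$ is separately Borel. In particular, $\cvx$ is separately Borel.

Call an interval \emph{simple} if it is given by endpoints in $\N\cup\{\pm\infty\}$, each of which may be included or excluded. There are countably many such descriptions. For simple intervals $K$ of $L$ and $Y,Z$ of $M$, write $K\cv(Y,Z)$ if $K=A+B$ for some $A\cv Y$ and $B\cv Z$. Put
\[
A_0=\{x\in K\mid(-\infty,x]_K\cv Y\},\qquad B_0=\{x\in K\mid[x,+\infty)_K\cv Z\}.
\]
These are an initial and a final segment of $K$. If they meet, cutting $K$ at a common point shows that $K\cv(Y,Z)$. If they are disjoint, the only possible witnesses are $A=A_0$ and $B=B_0$, because any witnesses satisfy $A\subseteq A_0$ and $B\subseteq B_0$. So $K\cv(Y,Z)$ holds if and only if either $A_0\cap B_0\neq\emptyset$, or else $A_0\cup B_0=K$, $A_0\cv Y$ and $B_0\cv Z$. Applying the previous paragraph twice, we see that this condition is separately Borel.

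We claim that $L\fcvx M$ if and only if there are simple intervals $K_0,\dots,K_n$ partitioning $L$, and pairwise disjoint simple intervals $Y_0,Z_0,\dots,Y_n,Z_n$ of $M$, both listed in increasing order, such that $K_i\cv(Y_i,Z_i)$ for all $i\leq n$. This implies that $\fcvx$ is separately Borel.

The condition is clearly sufficient. For necessity, let $f$ and $L_0<\dots<L_k$ witness $L\fcvx M$ with $k$ minimal. By minimality the pieces are nonempty, and for $1\leq i\leq k$ there is $m_i\in M$ with $f(L_{i-1})<m_i<f(L_i)$. Pick $a_i\in L_i$ and put $b_i=f(a_i)$. Then $n=k+1$ works, with
\begin{align*}
K_0&=(-\infty,a_0),&Y_0&=\emptyset,&Z_0&=(-\infty,b_0),\\
K_i&=[a_{i-1},a_i),&Y_i&=[b_{i-1},m_i),&Z_i&=(m_i,b_i)\quad(1\leq i\leq k),\\
K_{k+1}&=[a_k,+\infty),&Y_{k+1}&=[b_k,+\infty),&Z_{k+1}&=\emptyset.
\end{align*}

Finally, for $C\in\CO$ and $a\in\N$, let $C_a\in\LO$ be obtained by cutting $C$ just before $a$. The map $C\mapsto C_a$ is Borel. A convex subset of $C_a$ is convex in $C$, and a convex subset of $C$ is the union of at most two convex subsets of $C_a$. We claim that
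\[
C\pccvx C'\iff C_0\fcvx C'_b\text{ for some }b\in\N.
\]
The implication from right to left is immediate. If $f$ witnesses $C\pccvx C'$ and $b=f(0)$, then $f$ embeds $C_0$ into $C'_b$. Its range is a finite disjoint union of convex subsets of $C'_b$, whose preimages give the required partition of $C_0$. Hence $\pccvx$ is separately Borel too.
\end{proof}

\begin{cor}\label{cor:notcomplete}
All classes of $\fcvxeq$ and of $\pccvxeq$ are Borel. Hence these relations are not complete for analytic equivalence relations, and $\fcvx$ and $\pccvx$ are not complete for analytic quasi-orders.
\end{cor}

\begin{proof}
Each class is the intersection of a horizontal and a vertical section of the quasi-order, so it is Borel by Theorem~\ref{thm:sections}. Collapsing a non-Borel analytic subset of $2^\N$ to a point gives an analytic equivalence relation with a non-Borel class. It is not Borel reducible to any separately Borel relation.
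\end{proof}

\section{Open Problems}

Corollary~\ref{cor:strict} compares the two equivalence relations, but our reduction makes no attempt to preserve the underlying quasi-orders. The first half of \cite[Open Problem~2]{IMMW23a} therefore remains open.

\begin{question}
Is $\cvx$ Borel reducible to $\pccvx$?
\end{question}

The relation $\pccvxeq$ lies strictly above $\iso$, and by Corollary~\ref{cor:notcomplete} it lies strictly below the complete analytic equivalence relation. Its exact position is unknown.

\begin{question}
Is $\pccvxeq$ Borel reducible to the relation on $\LO^\N$ that identifies $(L_n)_{n\in\N}$ and $(M_n)_{n\in\N}$ when $L_n\iso M_n$ for all but finitely many $n$?
\end{question}

\end{document}
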